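\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tro}{\bm{\omega}}
\newcommand{\trF}{\bm{F}}
\newcommand{\trP}{\bm{\Pi}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\opn}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the minimax upper bound for linear models with unknown finite alphabet design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the linear model $Y=\trF\tro+Z$ with Gaussian noise, where both factors are unknown and the entries of $\trF$ lie in a known finite set. Behr and Munk showed that Lloyd's algorithm with spectral initialization, followed by a combinatorial decoding step, recovers $\trF$ exactly and estimates $\tro$ at the rate $1/n$. Their proof rests on the analysis of Lloyd's algorithm by Lu and Zhou. We give a short self-contained proof, for the same estimator and with the same error bound. Its main step is a matrix computation which shows that each Lloyd iteration halves the Frobenius distance from the current centers to the sample means of the true clusters. One of the four growth conditions of the original theorem is not needed, and we determine exactly which constants are admissible in another.
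\end{abstract}

\section{Introduction}\label{sec:intro}

A multivariate linear model describes a data matrix $Y\in\R^{n\times M}$ as
\begin{equation}\label{eq:model}
Y=\trF\tro+Z,
\end{equation}
with design $\trF\in\R^{n\times m}$, weights $\tro\in\R^{m\times M}$ and independent $N(0,\sigma^2)$ errors $Z_{jl}$. In digital communications and in cancer genetics the design is often unobserved, but its entries are known to lie in a finite alphabet $\fA$ with $k$ letters. They are transmitted symbols in the first case and allele counts of tumor clones in the second. Behr and Munk \cite{BM} call this the multivariate finite alphabet blind separation (MABS) model.

The rows of $Y$ scatter around the $K=k^m$ points $e\tro$, $e\in\fA^m$. The estimator of \cite{BM} clusters the rows by Lloyd's algorithm and then decodes the cluster centers by an algorithm called CombiMin. The main theorem of that paper says that this recovers $\trF$ exactly, and $\tro$ at the rate available for a known design. Its proof takes the correctness of the clustering from Lu and Zhou \cite{LZ}, and most of the work lies there. Here we prove the whole theorem, clustering included, by a short argument. The only results we quote are the optimality of the truncated singular value decomposition and the standard bound on the norm of a Gaussian matrix.

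\subsection{Notation}
Bold letters denote the true parameters. Vectors are rows, $X_j$ is the $j$th row of a matrix $X$, and $u_1,\dots,u_m$ are the unit vectors of $\R^m$. We write $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ for the Euclidean or Frobenius norm and inner product, $\opn{\cdot}$ for the operator norm, and $\norm{X}_{\infty,2}=\max_j\norm{X_j}$. The standard normal distribution function is $\Phi$.

\subsection{Theory}
Suppose that the points $e\tro$ are at least $\sqrt M\delta$ apart and that every $e\in\fA^m$ occurs at least $\lambda n$ times among the rows of $\trF$. Let $a_k$ be the largest letter. (Section \ref{sec:model} gives the full assumptions.) Theorem 4.4 of \cite{BM} requires that, as $n,M\to\infty$,
\begin{align}
\frac{\sigma^2}{\delta^2}&=O\Big(\frac{M}{\ln n}\Big),\label{eq:bm1}\\
\frac1\lambda&=o\Big(\sqrt{\frac{n}{K\ln n}}\Big),\label{eq:bm2}\\
\frac{\sigma^2}{\lambda\delta^2}&=o\Big(\frac{M}{K(1+KM/n)}\Big),\label{eq:bm3}\\
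\frac{\sigma^2}{\lambda\delta^4}&=o\Big(n\min\big(1,(\delta(1+ma_k))^{-2}\big)\Big).\label{eq:bm4}
\end{align}
It concludes that, up to a permutation of the $m$ sources,
\begin{equation}\label{eq:main}
\hat F=\trF\qquad\text{and}\qquad \frac1M\norm{\hat\omega-\tro}_{\infty,2}^2\le\frac{5\sigma^2}{n\lambda},
\end{equation}
except with probability
\begin{equation}\label{eq:bmprob}
5/n+2\exp(-\sqrt M\delta/\sigma)+K\exp(-M).
\end{equation}
Theorem \ref{thm:main} below gives \eqref{eq:main} with a smaller failure probability, without \eqref{eq:bm2}, and under a weaker form of \eqref{eq:bm3}. The constant in \eqref{eq:bm1} is left unspecified in \cite{BM}. We allow every constant below $1/8$. For all other constants the statement is false, whatever the estimator (Proposition \ref{prop:lower}).

\subsection{Outline of the proof}
Let $\mu$ be the matrix of sample means of the true clusters and $R$ the matrix of residuals. Write the current centers of Lloyd's algorithm as $\mu+H$, and let $B$ be the difference between the indicator matrices of the assignment they produce and of the true assignment. Both halves of an iteration are governed by the single matrix $B^\top R$. The assignment step bounds the misassignments by $\ip{B^\top R}{H}$. The normal equations of the averaging step bound the new error by the misassignments and $\norm{B^\top R}$. Using $\norm{B^\top R}\le\norm B\opn R$ in both places shows that $\norm H$ is halved. There is no additive error term, so the clustering is exact after $\ln n$ iterations.

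This argument is deterministic. It needs each row to be closer, with some margin, to its own sample mean than to the others. Since $\mu$ and $R$ are independent, this is a one-dimensional normal tail bound, and the constant $1/8$ comes from it directly. CombiMin is then handled by two inequalities and an induction over the sources.

\subsection{Related work}
Lu and Zhou \cite[Theorem 3.2, Corollary 3.1]{LZ} compare the iterates with the population centers. They track the center error, a clusterwise misclustering rate and the overall misclustering rate. A first recursion, whose additive error is responsible for \eqref{eq:bm2}, is followed by a second stage which gives an exponential rate. Gao and Zhang \cite{GZ} recover this result in a general framework, by controlling three error terms and an ideal error. Both papers also treat partial recovery, which \eqref{eq:main} does not require.

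The closest predecessor of our clustering argument is that of Kumar and Kannan \cite{KK}. The deterministic approach through sample means, a margin and $\opn R$ is theirs, and so is the aim of halving the center error. Their proof \cite[Lemma 5.2 to Theorem 5.5]{KK} bounds the size and the mean of the misassigned set for each pair of clusters by geometric arguments, and then recombines the pieces. It asks for a separation of order $K\opn R/\sqrt{\lambda n}$, whereas the form of \eqref{eq:bm3} corresponds to $\sqrt K$ in place of $K$. Awasthi and Sheffet \cite{AS} reach $\sqrt K$ by inserting a pruning step, which changes the estimator, and they refer to \cite{KK} for the proof of exact convergence. These two papers allow smaller margins than we do, as well as exceptional points. See \cite{TM16,TM17} for further analyses of this type. Our contribution is the computation in Lemma \ref{lem:step}, which treats all clusters at once and loses no factor $K$, and its combination with the classical independence of group means and residuals.

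The bound for the spectral initialization in Lemma \ref{lem:cluster} is the standard one \cite{McS,KV}, \cite[Lemma 5.1]{KK}. In Lemma \ref{lem:decode}, the use of nonnegativity and of the triangle inequality follows \cite{BM}. We shorten that argument by comparing squared norms and by inducting over the $m$ sources, as in the noiseless case \cite{BM17}, instead of over the $K$ centers. The constant $8$ is the familiar exact recovery threshold for Gaussian mixtures \cite{LZ,Nd,CY}.

\subsection{Organization of the paper}
Sections \ref{sec:model} and \ref{sec:proc} recall the parameter space and the estimator. Section \ref{sec:rates} states the results and Section \ref{sec:conc} discusses their scope. Section \ref{sec:proofs} contains the proofs.

\section{Model assumptions and identifiability}\label{sec:model}

We keep the assumptions of \cite{BM}. The alphabet is $\fA=\{a_1,\dots,a_k\}$ with $k\ge2$ and $0=a_1<1=a_2<\dots<a_k$. For $e\in\fA^m$, \emph{cluster $e$} consists of the rows $j$ with $\trF_j=e$. Let $\trP\in\{0,1\}^{n\times K}$ be the matrix, with columns indexed by $\fA^m$, which has $\trP_{je}=1$ exactly when $\trF_j=e$. The matrices $\trP$ and $\trF$ determine each other.

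For $\delta,\lambda>0$, the parameter space $\cN^{\delta,\lambda}$ consists of the pairs $(\trP,\tro)$ for which every cluster has at least $\lambda n$ rows, $\tro$ has nonnegative entries and column sums one, and
\begin{equation}\label{eq:asb}
\norm{e\tro-f\tro}\ge\Delta:=\sqrt M\delta\qquad\text{for all } e\ne f\text{ in }\fA^m.
\end{equation}
In particular, $\norm{\tro_i}\le\sqrt M$ for every $i$. Renumbering the sources, that is, permuting the columns of $\trF$ together with the rows of $\tro$, changes neither these conditions nor the law of $Y$. Recovery is always meant up to such a renumbering.

\section{The two-step estimation procedure}\label{sec:proc}

The following is the estimator of \cite[Section 3]{BM}, with the initialization from \cite{LZ} written out. Fix a constant $\rho\ge1$.

\medskip\noindent\textbf{Step 1 (clustering).}
\begin{enumerate}
\item[(a)] Let $\hat Y$ be the singular value decomposition of $Y$ truncated to at most $K$ terms. Apply a $\rho$-approximate $K$-means algorithm to the rows of $\hat Y$. It returns $K$ centers and a matrix $X$, each row of which is one of these centers, such that $\norm{X-\hat Y}^2\le\rho\norm{X'-\hat Y}^2$ for every $X'$ with at most $K$ distinct rows.
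\item[(b)] Starting from these centers, perform $T\ge\ln n$ Lloyd iterations. An iteration assigns each row of $Y$ to a nearest center, and then replaces each center by the mean of the rows assigned to it.
\end{enumerate}

\noindent\textbf{Step 2 (CombiMin).} Give the label $0\in\fA^m$ to a center of smallest norm and remove it. Then perform the following round for $r=1,\dots,m$.
\begin{enumerate}
\item[(a)] Let $\hat\omega_r$ be a remaining center of smallest norm.
\item[(b)] For each $e=(e_1,\dots,e_r,0,\dots,0)\in\fA^m$ with $e_r\ne0$, give the label $e$ to a remaining center nearest to $\sum_{i\le r}e_i\hat\omega_i$ and remove it.
\end{enumerate}
Finally, let $\hat F_j$ be the label of the center to which $Y_j$ was assigned.

\medskip
Ties and empty clusters may be handled arbitrarily. The choice $T=\lceil4\ln n\rceil$ of \cite{LZ} is covered, and so is iteration until convergence. The procedure does not use $\sigma$, $\delta$ or $\lambda$.

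\section{Estimation rates}\label{sec:rates}

\subsection{Lower bound}
The minimax lower bound of order $1/n$ for $\tro$ is a separate result \cite[Theorem 4.1]{BM}, which we neither use nor reprove. The following lower bound concerns $\trF$. Its only purpose is to settle the meaning of \eqref{eq:bm1}.

\begin{proposition}[Admissible constants]\label{prop:lower}
Fix $\fA$ and $m$. There is a sequence of models with $n=M\to\infty$ and $\sigma^2/\delta^2=M/(8\ln n)$, satisfying \eqref{eq:bm2}--\eqref{eq:bm4}, in which every estimator fails to recover $\trF$ with probability at least $1/(8\sqrt{\ln n})$ for some $(\trP,\tro)\in\cN^{\delta,\lambda}$.
\end{proposition}

Along this sequence \eqref{eq:bmprob} is $o(1/\sqrt{\ln n})$. Hence the constant in \eqref{eq:bm1} must be smaller than $1/8$. The proof in \cite{BM} needs this too, since it has to bring the misclustering rate $\exp(-(1+o(1))\Delta^2/(8\sigma^2))$ of \cite{LZ} below $1/n$.

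\subsection{Upper bound}

\begin{theorem}[Exact recovery and estimation rate]\label{thm:main}
For every $\varepsilon>0$ and $\rho\ge1$ there is $c=c(\varepsilon,\rho)>0$ with the following property. Let $(\trP,\tro)\in\cN^{\delta,\lambda}$ and suppose that
\begin{align}
\frac{\sigma^2}{\delta^2}&\le\frac{M}{(8+\varepsilon)\ln n},\label{eq:c1}\\
\frac{\sigma^2}{\lambda\delta^2}&\le c\,\frac{M}{K(1+M/n)},\label{eq:c2}\\
\frac{\sigma^2}{\lambda\delta^4}&\le c\,n\min\big(1,(\delta(1+ma_k))^{-2}\big).\label{eq:c3}
\end{align}
Then, up to a permutation of the sources, the estimator of Section \ref{sec:proc} satisfies
\[
\hat F=\trF\qquad\text{and}\qquad\frac1M\norm{\hat\omega-\tro}_{\infty,2}^2\le\frac{5\sigma^2}{n\lambda}
\]
with probability at least $1-\exp(-n/2)-\exp(-\sqrt M\delta/\sigma)-K\exp(-M)$.
\end{theorem}

For large $n$ and $M$, conditions \eqref{eq:bm3} and \eqref{eq:bm4} imply \eqref{eq:c2} and \eqref{eq:c3}. Also $\exp(-n/2)\le5/n$. Thus Theorem \ref{thm:main} contains \cite[Theorem 4.4]{BM} for every constant in \eqref{eq:bm1} for which that statement is true.

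\section{Conclusion and discussion}\label{sec:conc}

The guarantee for the two-step procedure does not need a theory of misclustering rates. It follows deterministically from three properties of the data: the sample means of the true clusters are accurate, the residuals have small operator norm, and every row has a margin. None of these refers to the algorithm, so the dependence between iterations plays no role. The constant $c$ does not depend on $\fA$ or $m$, which may therefore vary with $n$.

Our verification of the margin uses the Gaussian noise of \eqref{eq:model}. We do not reprove the results of \cite{LZ} on sub-Gaussian noise or on partial recovery.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $n=M$ run through large multiples of $2Km$. Put $\lambda=1/(2K)$, $\tro=(I_m,\dots,I_m)$ and $\delta=\min_i(a_{i+1}-a_i)/\sqrt m$. Then \eqref{eq:asb} holds, with equality for some pair $e,f$. As $\lambda$ and $\delta$ are fixed and $\sigma^2=O(n/\ln n)$, conditions \eqref{eq:bm2}--\eqref{eq:bm4} hold.

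Fix the first $n/2$ rows of $\trF$ so that each element of $\fA^m$ occurs $\lambda n$ times. Draw the other rows independently and uniformly from $\{e,f\}$. The fixed rows include the unit vectors, so no two of these designs differ by a permutation of the columns. Recovering $\trF$ thus means solving $n/2$ independent testing problems, each with Bayes error
\[
p=\Phi\big(-\Delta/(2\sigma)\big)=\Phi(-\sqrt{2\ln n})\sim\frac{1}{2n\sqrt{\pi\ln n}}.
\]
The average failure probability is at least $1-(1-p)^{n/2}\sim1/(4\sqrt{\pi\ln n})$, and $4\sqrt\pi<8$.
\end{proof}

We turn to Theorem \ref{thm:main}. We use two standard facts.
\begin{enumerate}
\item[(F1)] The truncated singular value decomposition $\hat Y$ satisfies $\opn{Y-\hat Y}\le\opn{Y-X'}$ for every $X'$ of rank at most $K$ (the Eckart--Young--Mirsky theorem).
\item[(F2)] $\Pp\big(\opn Z>\sigma(\sqrt n+\sqrt M+t)\big)\le\exp(-t^2/2)$ for $t>0$ \cite[Theorem II.13]{DS}.
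\end{enumerate}

Let $\mu\in\R^{K\times M}$ be the matrix whose row $\mu_e$ is the mean of the rows of $Y$ in cluster $e$. Put
\[
R=Y-\trP\mu,\qquad s=\opn R,
\]
and note that $\trP^\top R=0$. The following three lemmas are deterministic. In the first two we assume that, for some $d>0$ and $0<\gamma<1$,
\begin{align}
\norm{\mu_f-\mu_e}&\ge d&&\text{for all } f\ne e,\label{eq:sep}\\
2\ip{R_j}{\mu_f-\mu_e}&\le(1-\gamma)\norm{\mu_f-\mu_e}^2&&\text{for all } f\ne e\text{ and } j\text{ in cluster } e,\label{eq:margin}\\
512\rho Ks^2&\le\gamma^2\lambda nd^2.\label{eq:noise}
\end{align}

\begin{lemma}[Contraction]\label{lem:step}
Assume \eqref{eq:sep}--\eqref{eq:noise}. Let a Lloyd iteration start from the rows of $\mu+H$, where $h:=4\norm H/(\gamma d)\le1$. Then it misassigns at most $h^2\lambda n/4$ rows, and the new centers $\mu+H'$ satisfy $\norm{H'}\le\norm H/2$.
\end{lemma}

\begin{proof}
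Let $\Pi'\in\{0,1\}^{n\times K}$ be the indicator matrix of the new assignment, and put
\[
B=\Pi'-\trP,\qquad L=\sum_{j=1}^n\norm{(B\mu)_j}.
\]
The number of misassigned rows is $\norm B^2/2$, and each of them contributes at least $d$ to $L$.

\emph{Assignment.} Suppose that row $j$ of cluster $e$ is assigned to $f\ne e$. Write $v=\mu_f-\mu_e=(B\mu)_j$. Then $\norm{R_j-v-H_f}^2\le\norm{R_j-H_e}^2$. We expand the squares and use \eqref{eq:margin} and $\norm{H_e},\norm{H_f}\le\gamma\norm v/4$ to get
\begin{align*}
2\ip{R_j}{H_f-H_e}&\ge\norm{v+H_f}^2-\norm{H_e}^2-2\ip{R_j}{v}\\
&\ge\Big(\big(1-\tfrac\gamma4\big)^2-\big(\tfrac\gamma4\big)^2-(1-\gamma)\Big)\norm v^2=\frac\gamma2\norm v^2\ge\frac{\gamma d}{2}\norm v.
\end{align*}
Since $H_f-H_e=(BH)_j$, summing over the misassigned rows gives
\[
\frac{\gamma d}{4}L\le\ip{R}{BH}=\ip{B^\top R}{H}\le s\norm B\norm H.
\]
Therefore
\begin{equation}\label{eq:key}
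\frac d2\norm B^2\le L\le hs\norm B,\qquad\text{and so}\qquad\norm B\le\frac{2hs}{d}.
\end{equation}
By \eqref{eq:noise}, at most $2h^2s^2/d^2\le h^2\lambda n/4$ rows are misassigned. In particular, every center receives at least $\lambda n/2$ rows.

\emph{Averaging.} The new centers solve $\Pi'^\top\Pi'(\mu+H')=\Pi'^\top Y$. As $Y=\Pi'\mu-B\mu+R$ and $\trP^\top R=0$, this reads
\[
\Pi'^\top\Pi'H'=B^\top R-\Pi'^\top B\mu.
\]
The matrix $\Pi'^\top\Pi'$ is diagonal, with diagonal entries at least $\lambda n/2$. Multiplication by $\Pi'^\top$ adds up rows in disjoint groups, so $\norm{\Pi'^\top B\mu}\le L$. By \eqref{eq:key} and \eqref{eq:noise},
\[
\frac{\lambda n}{2}\norm{H'}\le s\norm B+L\le2s\norm B\le\frac{16s^2}{\gamma d^2}\norm H\le\frac{\lambda n}{4}\norm H.\qedhere
\]
\end{proof}

\begin{lemma}[Exact clustering]\label{lem:cluster}
Under \eqref{eq:sep}--\eqref{eq:noise}, Step 1 returns the true clusters, with centers $\mu_e$.
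\end{lemma}

\begin{proof}
By (F1), $\opn{Y-\hat Y}\le s$. So $\hat Y-\trP\mu$ has operator norm at most $2s$ and rank at most $2K$, which gives $\norm{\hat Y-\trP\mu}^2\le8Ks^2$. Let $\mu_e+H_e$ be an initial center nearest to $\mu_e$. Each row of $X-\trP\mu$ in cluster $e$ has norm at least $\norm{H_e}$. Taking $X'=\trP\mu$ in Step 1(a), we obtain
\[
\lambda n\norm H^2\le\norm{X-\trP\mu}^2\le(1+\sqrt\rho)^2\norm{\hat Y-\trP\mu}^2\le32\rho Ks^2\le\lambda n(\gamma d/4)^2.
\]
By \eqref{eq:sep} the $K$ points $\mu_e+H_e$ are distinct, so they are all the initial centers. Lemma \ref{lem:step} now applies in iteration $t=1,2,\dots$ with $h\le2^{1-t}$. Iteration $T$ misassigns at most $4^{-T}n<1$ rows. Its assignment is thus the true one, and the centers it returns are the $\mu_e$.
\end{proof}

\begin{remark}
One may also start Lloyd's algorithm from the partition found in Step 1(a) instead of its centers. This replaces $X$ by $QY$, where $Q$ is the orthogonal projection that averages over the parts. Since $QX=X$, we have $\norm{QY-\trP\mu}^2=\norm{QR}^2+\norm{(I-Q)(X-\trP\mu)}^2\le33\rho Ks^2$. The same proof then works with $528$ in place of $512$.
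\end{remark}

\begin{lemma}[Decoding]\label{lem:decode}
Suppose that
\[
\max_e\norm{\mu_e-e\tro}\le\tau\le\frac\Delta5\min\Big(\delta,\frac1{1+ma_k}\Big).
\]
Then, after renumbering the sources, Step 2 applied to the centers $\mu_e$ gives each $\mu_e$ the label $e$ and returns $\hat\omega_i=\mu_{u_i}$ for all $i$.
\end{lemma}

\begin{proof}
We make two observations, which hold for every numbering of the sources.

(i) \emph{The unique center nearest to $\sum_ie_i\mu_{u_i}$ is $\mu_e$.} Indeed, this sum lies within $ma_k\tau$ of $e\tro$, and $(1+ma_k)\tau\le\Delta/5$. Its distance from $\mu_e$ is therefore at most $\Delta/5$, and its distance from any other center is at least $4\Delta/5$.

(ii) \emph{If $e_i\ne0$ and $e\ne u_i$, then $\norm{\mu_e}>\norm{\mu_{u_i}}$.} Indeed, $e_i\ge1$, so both $\tro_i$ and $e\tro-\tro_i$ have nonnegative entries. The latter has norm at least $\Delta$ by \eqref{eq:asb}. As $4\tau\sqrt M+4\tau^2\le(\frac45+\frac4{25})\Delta^2<\Delta^2$ and $\norm{\tro_i}\le\sqrt M$, we get
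\[
\norm{e\tro}^2\ge\norm{\tro_i}^2+\Delta^2>(\norm{\tro_i}+2\tau)^2.
\]
Hence $\norm{\mu_e}\ge\norm{e\tro}-\tau>\norm{\tro_i}+\tau\ge\norm{\mu_{u_i}}$.

Suppose that, before round $r$, we have $\hat\omega_i=\mu_{u_i}$ for $i<r$, and that the removed centers are exactly the $\mu_e$ with $e_r=\dots=e_m=0$, all correctly labeled. For $r=1$ this is (i) with $e=0$. Every remaining $\mu_e$ has $e_i\ne0$ for some $i\ge r$, and then $\mu_{u_i}$ remains as well. By (ii), $\hat\omega_r=\mu_{u_i}$ for some $i\ge r$. We exchange the numbers of sources $i$ and $r$, which does not affect the labels already given. By (i), round $r$ then gives each of its labels $e$ to $\mu_e$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\gamma\in(0,1)$ such that $\kappa:=(1-\gamma)^4/8-1/(8+\varepsilon)>0$. Then choose $c>0$ such that
\[
2560\rho c\le\gamma^2(1-\gamma)^2\qquad\text{and}\qquad x^2\exp(-\kappa x^2)\le\exp(-x)\quad\text{for all } x\ge c^{-1/2}.
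\]
Put $d=(1-\gamma)\Delta$ and $\tau^2=5M\sigma^2/(n\lambda)$. By \eqref{eq:c3} and $\sqrt{5c}\le\gamma/5$,
\begin{equation}\label{eq:tau}
\tau\le\frac{\gamma\Delta}{5}\min\Big(\delta,\frac1{1+ma_k}\Big).
\end{equation}
Let $P$ be the orthogonal projection onto the column space of $\trP$. Then
\[
\trP\mu=\trF\tro+PZ\qquad\text{and}\qquad R=(I-P)Z.
\]
Hence $\mu$ and $R$ are independent, and $R_j\sim N(0,\sigma^2(1-P_{jj})I_M)$.

\emph{Means.} The vector $\mu_e-e\tro$ is an average of at least $\lambda n$ rows of $Z$. Markov's inequality for $\exp(2\chi^2_M/5)$ gives $\Pp(\chi_M^2>5M)\le5^{M/2}\exp(-2M)\le\exp(-M)$. So, except with probability $K\exp(-M)$,
\begin{equation}\label{eq:means}
\max_e\norm{\mu_e-e\tro}\le\tau.
\end{equation}
Together with \eqref{eq:asb} and \eqref{eq:tau}, this implies \eqref{eq:sep}.

\emph{Residuals.} By (F2) with $t=\sqrt n$, we have $s^2\le\opn Z^2\le5\sigma^2(n+M)$ except with probability $\exp(-n/2)$. In that case \eqref{eq:c2} gives $Ks^2\le5c\lambda n\Delta^2$, which implies \eqref{eq:noise}.

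\emph{Margin.} Condition on any $\mu$ that satisfies \eqref{eq:means}. Then $\ip{R_j}{\mu_f-\mu_e}$ is centered normal with variance at most $\sigma^2\norm{\mu_f-\mu_e}^2$. Each inequality in \eqref{eq:margin} therefore fails with probability at most $\exp(-(1-\gamma)^2d^2/(8\sigma^2))$. Put $x=\Delta/\sigma$. Condition \eqref{eq:c1} says that $n\le\exp(x^2/(8+\varepsilon))$, and \eqref{eq:c2} gives $x^2\ge K/c$. So \eqref{eq:margin} fails with conditional probability at most
\[
nK\exp\big(-(1-\gamma)^4x^2/8\big)\le x^2\exp(-\kappa x^2)\le\exp(-x).
\]

Thus \eqref{eq:sep}--\eqref{eq:noise} and \eqref{eq:means} all hold with the stated probability. On this event, Lemma \ref{lem:cluster} shows that Step 1 returns the true clusters and the centers $\mu_e$. By \eqref{eq:tau} and Lemma \ref{lem:decode}, Step 2 returns $\hat F=\trF$ and $\hat\omega_i=\mu_{u_i}$, up to a permutation of the sources. Finally, \eqref{eq:means} gives $\norm{\hat\omega-\tro}_{\infty,2}^2\le\tau^2=5M\sigma^2/(n\lambda)$.
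\end{proof}

\end{document}
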